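\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}

\title{On the Hanf number for atomic models\\ of superstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countable superstable theory with an atomic model of cardinality greater than $2^{\aleph_0}$ has atomic models of every infinite cardinality. The bound is optimal, so the Hanf number for atomic models of such theories is $(2^{\aleph_0})^+$. More generally, the same bound works for omitting an arbitrary set of types in $\aleph_0$-homogeneous models. Combined with a theorem of Hrushovski and Shelah, this determines all possible spectra of atomic models of countable superstable theories.
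\end{abstract}

\section{Introduction}

\subsection{Motivation and Summary}

This paper deals with the upward L\"owenheim--Skolem problem for atomic models. Given a countable complete theory $T$, let the \emph{atomic spectrum} of $T$ be the class of infinite cardinals in which $T$ has an atomic model. It is an initial segment of the infinite cardinals, and the problem is to decide where it can stop. We solve this problem for superstable $T$.

Three examples should be kept in mind. The theory of $(\mathbb Z,x\mapsto x+1)$ has only one atomic model, which is countable. Next consider $(2^\omega,E_n)_{n<\omega}$, where $E_n$ is agreement on the first $n$ coordinates. This structure is atomic, and its theory has no larger atomic model. Finally, every model of the theory of an infinite set is atomic. All three theories are superstable. We show that no other nonempty spectrum occurs (Corollary \ref{co:spectrum}).

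What has to be proved is that an atomic model of size greater than $2^{\aleph_0}$ yields atomic models of all sizes. The only consequence of atomicity that we use is $\aleph_0$-homogeneity. Our main result, Theorem \ref{th:main}, implies the following: if $T$ is countable and superstable, and $M\models T$ is $\aleph_0$-homogeneous with $|M|>2^{\aleph_0}$, then $T$ has arbitrarily large $\aleph_0$-homogeneous models omitting every type that $M$ omits. All results are in ZFC.

\subsection{Background}

Morley \cite{Mo2} proved that a type omitted in a model of size $\beth_{\omega_1}$ of a countable theory is omitted in models of all infinite sizes. The same bound applies to atomic models. Classes of atomic models correspond to complete sentences of $L_{\omega_1,\omega}$, and Malitz \cite{Ma} showed that for these the bound cannot be lowered. Atomic spectra can also stop at $\aleph_1$ (Knight \cite{Kn}), at any $\aleph_n$ (Laskowski and Shelah \cite{LaSh}), and at $\aleph_\alpha$ for any countable $\alpha$ (Hjorth \cite{Hj}).

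It is natural to look for better bounds when $T$ is tame. Dependence does not improve Morley's theorem, by Chernikov and Shelah \cite{ChSh}. The effect of stability was investigated by Hrushovski and Shelah \cite{HrSh}, and theirs is the closest earlier work. We quote their result on atomic models from the exposition of Baldwin and Laskowski \cite{BaLa}.

\begin{fact}[\cite{HrSh}; see {\cite[\S 6.4]{BaLa}}]\label{fact:HS}
If a countable superstable theory has an atomic model of size $\aleph_1$, then it has an atomic model of size $2^{\aleph_0}$.
\end{fact}

This describes the spectrum up to the continuum, and leaves the following question, to which we know of no earlier answer.

\begin{qst}\label{qst:main}
Can the atomic spectrum of a countable superstable theory stop above $2^{\aleph_0}$? What is the least $\lambda$ such that, for all these theories, an atomic model of size $\lambda$ yields arbitrarily large ones?
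\end{qst}

We show that it cannot, and that $\lambda=(2^{\aleph_0})^+$. No theorem on omitting types in arbitrary models can give this bound: in a superstable theory, two types may be omitted in size $\beth_2$ and in no larger size (Example \ref{ex:beth2}).

Let us describe the proof and the origin of its ingredients. We build a large model as the union of countable models $M_s$, indexed by the finite subsets of a Morley sequence. Such independent systems are due to Shelah \cite{Sh87}, \cite[Chapter XII]{Sh}, and families indexed by finite sets are also used in \cite{BaLa}. To construct $M_s$ we need enough types that are isolated, relative to a finite diagram in the sense of \cite{Sh3}, over the union of the smaller models. Following Morley \cite{Mo1} and Lachlan \cite{La}, we begin by minimizing a rank. This rules out forking extensions, but continuum many nonforking extensions may remain.

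The main point is to single out one of these by finitely many parameters, without using the Erd\H{o}s--Rado theorem. We do this by doubling the given configuration once for each element of $s$. Each doubling requires only the pigeonhole principle for strong types, which is why one cardinal suffices in all dimensions. The doubled configurations are analogues of the cubes of Host and Kra \cite{HoKr} and of Host's magic extensions \cite{Ho} in ergodic theory, although we use no result from that subject.

Section 2 fixes the hypotheses and the notion of isolation. Section 3 contains the forking calculus for doubling. Section 4 treats systems of models, and Section 5 proves the density of isolated types over them. The main theorem is proved in Section 6. Section 7 gives the consequences for atomic models, and examples.

\section{The setting}

\subsection{Conventions and hypotheses}

\begin{conv}
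$T$ is a complete countable superstable theory with monster model $\mathcal C$. Tuples consist of real elements, and are finite unless we say otherwise. We write $A\ind_C B$ for forking independence, and use its basic properties freely \cite[Chapter III]{Sh}. A model $M$ is \emph{$\aleph_0$-homogeneous} if for all tuples $b\equiv b'$ and $c$ in $M$ there is $c'$ in $M$ with $bc\equiv b'c'$. Atomic models have this property.
\end{conv}

Call $x$ and $x'$ \emph{twins over $B$} if $\stp(x/B)=\stp(x'/B)$ and $x\ind_B x'$. The next statements follow from transitivity and the stationarity of strong types, and hold for infinite tuples as well.

\begin{fact}\label{fact:twins}
Let $x,x'$ be twins over $B$.
\begin{enumerate}
\item $\tp(xx'/B)$ is determined by $\tp(x/B)$.
\item $\tp(x/Bx')$ is stationary.
\item If $y,y'$ are corresponding subtuples of $x,x'$, $B_0\subseteq B$, and $y\ind_{B_0}B$, then $y,y'$ are twins over $B_0$.
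\end{enumerate}
\end{fact}

\begin{de}
Let $M$ be an $\aleph_0$-homogeneous model. Its \emph{diagram} $D=D(M)$ is the set of complete types over $\emptyset$ realized in $M$.
\begin{enumerate}
\item A \emph{$D$-tuple} is a tuple whose type lies in $D$. A \emph{$D$-set} is a set all of whose tuples are $D$-tuples.
\item A \emph{$D$-type} over a tuple $b$ is a type $\tp(c/b)$ such that $cb$ is a $D$-tuple.
\item A \emph{$D$-model} is a $D$-set realizing all $D$-types over its finite subsets.
\end{enumerate}
\end{de}

Homogeneity of $M$ gives \emph{finite amalgamation}: if $bd$ is a $D$-tuple, every $D$-type over $b$ extends to a $D$-type over $bd$. Also, $M$ is a $D$-model. Every $D$-model is an elementary submodel of $\mathcal C$ by the Tarski--Vaught test, and is $\aleph_0$-homogeneous with diagram $D$.

Our construction will start from the following data.

\begin{hyp}\label{hyp}
$N$ is a countable $\aleph_0$-homogeneous model, $D=D(N)$, and $e$ is a tuple in $N$. Further, $p$ is a nonalgebraic global $1$-type which does not fork over $e$, and $p\rest e$ is stationary. For every $D$-tuple $b$ containing $e$ and every $a\models p\rest b$:
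\begin{enumerate}
\item $ba$ is a $D$-tuple.
\item If $baw$ is a $D$-tuple, then there is $a'w'$ such that $bawa'w'$ is a $D$-tuple, $\stp(a'w'/b)=\stp(aw/b)$, and $a\models p\rest ba'w'$.
\end{enumerate}
\end{hyp}

Note that $p$ is invariant over $e$. The next proposition is the only place where a large model is used.

\begin{prop}\label{prop:hyp}
Let $M$ be $\aleph_0$-homogeneous with $|M|>2^{\aleph_0}$, and let $A\subseteq M$ be countable. Then Hypothesis \ref{hyp} holds for some $N,e,p$ with $A\subseteq N\prec M$.
\end{prop}

\begin{proof}
Since $T$ is stable in $2^{\aleph_0}$, $M$ contains an indiscernible set $I$ of size $(2^{\aleph_0})^+$ \cite[I.2.8]{Sh}. Let $p$ be its global average type. By superstability there is a finite $e\subseteq I$ such that $p$ does not fork over $e$ and $p\rest e$ is stationary. Moreover, for each tuple $b$, all but finitely many members of $I$ realize $p\rest b$.

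We first verify (i) and (ii) for $D(M)$. After applying an automorphism fixing $e$, we may assume $b\subseteq M$. Then (i) is clear. For (ii), choose for each $c\in I$ realizing $p\rest b$ a tuple $w_c$ in $M$ with $cw_c\equiv_b aw$. There are at most $2^{\aleph_0}$ strong types over $b$, so $\stp(cw_c/b)$ is constant on an infinite set $J\subseteq I$. Fix $c'\in J$, and then $c\in J$ realizing $p\rest bc'w_{c'}$. An automorphism over $b$ taking $cw_c$ to $aw$ takes $c'w_{c'}$ to the required tuple.

When the given tuples lie in $M$, homogeneity allows us to find in $M$ both a realization of $p\rest b$ and a witness for (ii). Let $N\prec M$ be countable, contain $Ae$, and be closed under choosing these witnesses and witnesses for homogeneity.
\end{proof}

\subsection{Isolation relative to a diagram}

Until Theorem \ref{th:models} we fix $N,D,e,p$ as in Hypothesis \ref{hyp}.

\begin{de}
Let $A$ be a $D$-set and $b$ a tuple in $A$. A $D$-type $q$ over $b$ is \emph{decided over $A$} if, for every tuple $d$ in $A$, it has exactly one extension to a $D$-type over $bd$.
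\end{de}

\begin{obs}\label{obs:decided}
Let $q\in S(b)$ be decided over $A$.
\begin{enumerate}
\item There is $c\models q$ such that $Ac$ is a $D$-set, and $\tp(c/A)$ is the same for all such $c$.
\item For such $c$, if $b\subseteq b'\subseteq A$ is finite and $c_0$ is a tuple from $cb'$, then $\tp(c_0/b')$ is decided over $A$.
\item For such $c$, suppose that $f$ is an elementary map on $A$, that $f(A)c'$ is a $D$-set, and that $c'f(b)\equiv cb$. Then $f\cup\{c\mapsto c'\}$ is elementary.
\end{enumerate}
\end{obs}

\begin{proof}
For (i), take the union of the unique extensions. For (ii), $\tp(c/b')$ is clearly decided over $A$. By finite amalgamation over $c_0b'$, any $D$-type over $b'd$ extending $\tp(c_0/b')$ is induced by one extending $\tp(c/b')$. For (iii), extend $f$ to an automorphism and apply (i) to $f^{-1}(c')$.
\end{proof}

\section{Independence and doubling}

This section uses only stability. Tuples here may be infinite.

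A \emph{complex} is a family of finite sets closed under subsets. Let $K$ be a finite set, whose members we call \emph{directions}. A \emph{graded tuple} is an indexed tuple $X$ in which each index is assigned a subset of $K$, called the \emph{support} of that entry. An element may occur several times, with different supports. We use the following subtuples:
\begin{itemize}
\item $X(t)$, $X_t$ and $X_{<t}$ consist of the entries whose support is, respectively, equal to $t$, contained in $t$, and properly contained in $t$;
\item $X_S$ consists of the entries with support in the complex $S$;
\item $X^{+i}$ consists of the entries whose support contains $i$, and $X^{-i}$ of the others.
\end{itemize}
When we write $X\equiv X'$ for graded tuples, they have the same indices and supports.

\begin{de}
$X$ is \emph{independent} if $X_S\ind_{X_{S\cap S'}}X_{S'}$ for all complexes $S,S'\subseteq\mathcal P(K)$.
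\end{de}

Independence is preserved by passing to $X_S$. It is also preserved by \emph{erasing} a direction, that is, removing it from all supports. The following criterion is a form of Shelah's generalized symmetry lemma \cite[XII.2]{Sh}.

\begin{lem}\label{lem:criterion}
Let $t_0,t_1,\ldots$ enumerate $\mathcal P(K)$ so that each set comes after its proper subsets. If $X(t_n)\ind_{X_{<t_n}}\bigcup_{l<n}X(t_l)$ for all $n$, then $X$ is independent.
\end{lem}

\begin{proof}
We treat $S,S'\subseteq\{t_0,\ldots,t_n\}$ by induction on $n$. Put $t=t_n$, $S_0=S\setminus\{t\}$, $S_0'=S'\setminus\{t\}$ and $C=X_{S_0\cap S_0'}$. By induction, $X_{S_0}\ind_C X_{S_0'}$. If $t$ lies in $S$ only, then $X(t)\ind_{X_{S_0}}X_{S'}$, and transitivity applies. The case of $S'$ only is symmetric. If $t$ lies in both, then $X(t)\ind_C X_{S_0}X_{S_0'}$, so $X_{S_0}\ind_{CX(t)}X_{S_0'}$.
\end{proof}

\begin{co}\label{co:amalgam}
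Let $X$ and $Y$ be independent, with $X^{-i}=Y^{-i}$ and $X^{+i}\ind_{X^{-i}}Y^{+i}$. Replace $i$ by a new direction $i'$ in the supports of $Y^{+i}$. Then $(X,Y^{+i})$ is independent.
\end{co}

\begin{proof}
In Lemma \ref{lem:criterion}, list first the subsets of $K\setminus\{i\}$, then the other subsets of $K$, and then the sets containing $i'$. No entry has both $i$ and $i'$ in its support.
\end{proof}

\begin{de}
The \emph{double} of $X$ in direction $i$ is $\Delta_iX=(X,X')$, where $X'$ is a twin of $X^{+i}$ over $X^{-i}$, and the copy of an entry of support $t$ has support $t\setminus\{i\}$. A graded tuple is \emph{$i$-doubled} if, up to reindexing, it is $\Delta_iW$ for an independent $W$.
\end{de}

The type of $\Delta_iX$ depends only on that of $X$. If $X$ is independent then so is $\Delta_iX$, by Corollary \ref{co:amalgam} and erasing $i'$.

\begin{lem}\label{lem:commute}
If $W$ is independent and $i\neq j$, then $\Delta_j\Delta_iW\equiv\Delta_i\Delta_jW$ under the natural identification of indices. Hence if $X$ is $j$-doubled, so is $\Delta_iX$.
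\end{lem}

\begin{proof}
Write $W=(g,x,y,w)$, according to whether the support meets $\{i,j\}$ in $\emptyset$, $\{i\}$, $\{j\}$ or $\{i,j\}$. Let $(x_nw_n)_{n<\omega}$ be a Morley sequence in $\stp(xw/gy)$, and put $\bar x=(x_n)_n$. Since $x\ind_g y$, we have $\bar x\ind_g y$. Let $(y',(w'_n)_n)$ be a twin of $(y,(w_n)_n)$ over $g\bar x$.

For finite $u\subseteq\omega$ we have $yw_u\ind_{gx_u}\bar x$, so $y'w'_u$ and $yw_u$ are twins over $gx_u$. Taking $u=\{0\}$ gives a copy of $\Delta_jW$, and taking $u=\{0,1\}$ gives a copy of $\Delta_j\Delta_iW$. By Fact \ref{fact:twins}(i), the sequence $(x_nw_nw'_n)_n$ is indiscernible over $gyy'$. So its first two terms have the same strong type over $gyy'$.

These two terms are also independent over $gyy'$. Indeed, two applications of Corollary \ref{co:amalgam} show that $\Delta_j\Delta_iW$ is independent when the directions $i'$ and $j'$ are retained. Apply this to the complex of sets omitting $i'$ and the complex of sets omitting $i$. Thus the two terms are twins over $gyy'$, as required.
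\end{proof}

The next lemma is the reason for doubling. It says that a face which is doubled in all of its directions can be attached to an independent configuration in only one way.

\begin{lem}\label{lem:box}
Let $Z$ and $\tilde Z$ be independent graded tuples with the same indices and supports, and let $u\subseteq K$. Assume:
\begin{enumerate}
\item no support properly contains $u$;
\item $Z$ and $\tilde Z$ agree in all entries whose support is not $u$;
\item $Z_u\equiv\tilde Z_u$, and $Z_u$ is $i$-doubled for every $i\in u$.
\end{enumerate}
Then $Z\equiv\tilde Z$.
\end{lem}

\begin{proof}
We use induction on $|u|$. If $u=\emptyset$, then $Z=Z_u$ by (i). Otherwise fix $i\in u$ and put $u'=u\setminus\{i\}$. Split $Z^{-i}=\tilde Z^{-i}$ into the part $E$ whose supports properly contain $u'$, and the remainder $U$. By (i), $(U,Z^{+i})=Z_S$, where $S$ is the complex of sets containing no $u'\cup\{j\}$ with $j\notin u$. Therefore
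\begin{equation}\label{eq:E}
Z^{+i}\ind_U E\qquad\text{and}\qquad \tilde Z^{+i}\ind_U E.
\end{equation}

Choose $Z'\models\stp(Z^{+i}/U)$ independent from $Z^{+i}\tilde Z^{+i}$ over $U$. Put
\[
W=(U,Z^{+i},Z'),\qquad \tilde W=(U,\tilde Z^{+i},Z'),
\]
where $Z'$ is graded like $Z^{+i}$, and then the direction $i$ is erased. Both are independent by Corollary \ref{co:amalgam}. They satisfy (i) and (ii) for $u'$. We check (iii).

Let $Z'_u$ be the part of $Z'$ corresponding to $Z_u^{+i}$. Since $Z_u^{+i}\ind_{Z_u^{-i}}U$, it is a twin of $Z_u^{+i}$ over $Z_u^{-i}$, and it is independent from $Z_u^{+i}\tilde Z_u^{+i}$ over $Z_u^{-i}$. So $W_{u'}=(Z_u,Z'_u)$ is $\Delta_iZ_u$ with $i$ erased. By Lemma \ref{lem:commute} it is $j$-doubled for all $j\in u'$. As $Z_u$ is $i$-doubled, $\tp(Z_u^{+i}/Z_u^{-i})$ is stationary by Fact \ref{fact:twins}(ii). This type is also realized by $\tilde Z_u^{+i}$. Hence $W_{u'}\equiv\tilde W_{u'}$.

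By induction, $W\equiv\tilde W$. Thus $\tilde Z^{+i}$ has the same strong type over $U$ as $Z'$, and hence as $Z^{+i}$. Now \eqref{eq:E} gives $Z\equiv\tilde Z$.
\end{proof}

\section{Systems of models}

Let $V$ be a set and $(a_v)_{v\in V}$ a Morley sequence of $p$ over $N$. Write $a_t=(a_v)_{v\in t}$. By Hypothesis \ref{hyp}(i), $N\cup a_V$ is a $D$-set.

\begin{de}
Let $S$ be a nonempty complex of subsets of $V$. A \emph{system} on $(V,S)$ is a family $(M_t)_{t\in S}$ of countable $D$-models with the following properties. We write $M_L=\bigcup_{t\in L}M_t$ for $L\subseteq S$, and $M_{<t}=\bigcup_{w\subsetneq t}M_w$.
\begin{enumerate}
\item $M_\emptyset=N$, and $M_t$ contains its \emph{boundary} $\partial_t=M_{<t}\cup a_t$.
\item $M_S\cup a_V$ is a $D$-set.
\item If $t\neq\emptyset$ and $c$ is a tuple in $M_t$, then $\tp(c/b)$ is decided over $\partial_t$ for some finite $b\subseteq\partial_t$.
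\end{enumerate}
\end{de}

Systems restrict to subcomplexes, and to subsets of $V$. For the rest of this section we fix a system with $V$ finite.

\begin{de}
A \emph{frame} is a finite graded tuple $Y$ with directions $V$, of the following kind. For each $v\in V$ it has a \emph{vertex entry} $a_v$, of support $\{v\}$. Every other entry has a support $t\in S$ and lies in $M_t$. We require $e\subseteq Y(\emptyset)$ and, for all nonempty $t\in S$:
\begin{enumerate}
\item $\tp(Y(t)/Y_{<t}a_t)$ is decided over $\partial_t$;
\item $Y(t)\ind_{Y_{<t}}M_{<t}$.
\end{enumerate}
\end{de}

Any choice of tuples from the models $M_t$ extends to a frame. To see this, go through $S$ by decreasing size, and at $t$ add the finitely many parameters needed for (i) and (ii) as entries of smaller support. For (ii) we use superstability. Both conditions survive later enlargements of $Y_{<t}$.

\begin{lem}\label{lem:system}
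Let $Y$ be a frame.
\begin{enumerate}
\item Let $Y'$ be a $D$-tuple indexed and graded like $Y$, with vertex entries $a'_v$. If $Y'(\emptyset)a'_V\equiv Y(\emptyset)a_V$ and $Y'_t\equiv Y_t$ for all $t\in S$, then $Y'\equiv Y$.
\item For each $u\subseteq V$ there is an elementary map $\pi$ on $Y$ fixing $Y_u$ pointwise, with $\pi(Y_t)\subseteq M_{t\cap u}$ for $t\in S$, and $\pi(a_v)\in N$ for $v\notin u$.
\item Suppose that $s\subseteq V$ is not in $S$, but its proper subsets are. Then every type decided over $\partial_s$ is decided over $M_S\cup a_V$.
\item For nonempty $t\in S$ we have $M_t\ind_{M_{<t}}\bigcup\{M_w:w\in S,\ t\not\subseteq w\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the four clauses, in order, by induction on $|S|$.

(i) This is trivial for $S=\{\emptyset\}$. Otherwise let $t$ be maximal in $S$, and remove the non-vertex entries of support $t$. By induction, what remains of $Y$ and of $Y'$ has the same type. By (iii) for $S\setminus\{t\}$, the type $\tp(Y(t)/Y_{<t}a_t)$ is decided over what remains of $Y$. Apply Observation \ref{obs:decided}(iii).

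(ii) We construct the image $Y'$. Let $Y'_u=Y_u$. Choose $a'_{V\setminus u}$ in $N$ realizing $\tp(a_{V\setminus u}/Y(\emptyset))$. As $a_u$ is a Morley sequence over $N$, we get $Y'(\emptyset)a'_V\equiv Y(\emptyset)a_V$. Now go through the sets $t\in S$ with $t\not\subseteq u$, by increasing size. The tuple $Y'_{<t}a'_t$ lies in $M_{t\cap u}$. It has the type of $Y_{<t}a_t$, by (i) for the proper subsets of $t$. Since $M_{t\cap u}$ is a $D$-model, we can complete it there to $Y'_t\equiv Y_t$. Finally, $Y'\equiv Y$ by (i).

(iii) Let $q\in S(b)$ be decided over $\partial_s$, and let $d$ be a tuple in $M_S\cup a_V$. Take a frame $Y$ containing $d$ with $b\subseteq Y_s$, and apply (ii) with $u=s$. No member of $S$ contains $s$, so $\pi(d)\subseteq\partial_s$. Also $\pi(d)\equiv_b d$. Since $q$ extends to only one $D$-type over $b\pi(d)$, the same holds over $bd$.

(iv) Apply (ii) with $u=t$ to arbitrarily large frames. It shows that the type of the union over $M_t$ is finitely satisfiable in $M_{<t}$.
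\end{proof}

\section{Minimal types and density}

In this section $s$ is a nonempty finite set, $V=s$, and we are given a system on the complex of proper subsets of $s$. Put $\partial=\partial_s$. We shall show that decided types are dense over $\partial$.

\begin{de}
A finite graded tuple $X$ with directions $s$ is \emph{adapted} if $X(t)\subseteq M_t$ for all $t\subsetneq s$, and $X(t)\ind_{X_{<t}}M_{<t}$ for all nonempty $t\subseteq s$. For such $X$, take a new direction $0$, and let $\widehat X$ consist of $X$ together with an enumeration of each $M_t$ ($t\subsetneq s$), of support $t\cup\{0\}$.
\end{de}

Every frame is adapted. Note that a frame has an entry of support $s$ only when $|s|=1$, and this is its vertex entry.

\begin{lem}\label{lem:adapted}
If $X$ is adapted, then $\widehat X$ is independent. In particular $X$ is independent, and $X\ind_{X_L}M_L$ for every complex $L$ of proper subsets of $s$.
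\end{lem}

\begin{proof}
List the subsets $t$ of $s$ by increasing size, and put $t\cup\{0\}$ immediately after $t$. The conditions of Lemma \ref{lem:criterion} follow from adaptedness and Lemma \ref{lem:system}(iv).
\end{proof}

Let $r$ be a $D$-type over a finite subset of $\partial$. Among its extensions to $D$-types over finite subsets of $\partial$, fix one of least $U$-rank, say $q\in S(b)$. Forking lowers the rank, so:
\begin{equation}\label{eq:min}
\text{if $z\models q$, $d\subseteq\partial$ is finite, and $zbd$ is a $D$-tuple, then $z\ind_b d$.}
\end{equation}

\begin{de}
A \emph{stage} is a triple $(Y,z,X)$ such that:
\begin{enumerate}
\item $Y$ is a frame containing $b$;
\item $z\models q$, $z\ind_b\partial$, and $Yz$ is a $D$-tuple;
\item $X=(X^\circ,z)$ is adapted, where $z$ has support $s$, and $X^\circ$ is a graded subtuple of $Y$ which contains $b$ and the vertex entries, and has $e\subseteq X^\circ(\emptyset)$.
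\end{enumerate}
\end{de}

Given a frame $Y$ containing $b$, any $D$-type over $Y$ extending $q$ has a realization as in (ii), by \eqref{eq:min} and extension. The adaptedness condition at $t=s$ follows from the other requirements. In particular, there is a stage with $X=(Y,z)$.

\begin{lem}\label{lem:step}
For every stage $(Y,z,X)$ and every $i\in s$ there is a stage $(Y^1,z^1,X^1)$ with $X^1\equiv\Delta_iX$.
\end{lem}

\begin{proof}
Put $u=s\setminus\{i\}$ and $W=(Y,z)$, so that $W^{-i}=Y_u\subseteq M_u$. We abbreviate $t\cup\{i\}$ to $ti$.

\medskip\noindent
\emph{Claim 1.} Suppose that $Yf$ is a $D$-tuple, $a_i\models p\rest Y_uf$, and $f'$ is a tuple in $M_u$ with $f'\equiv_{Y_u}f$. Then $f'\equiv_Y f$.

We have $a_i\models p\rest M_u$. This is clear if $u=\emptyset$, and otherwise follows from Lemma \ref{lem:system}(iv). So $f'\equiv_{Y_ua_i}f$ by invariance of $p$. Now add the tuples $Y(t)$ with $i\in t\subsetneq s$ to the base, by increasing size of $t$. At $t$, apply Lemma \ref{lem:system}(iii) to the complex of subsets of $s$ not containing $t$. It shows that $\tp(Y(t)/Y_{<t}a_t)$ is decided over the current base together with $f'$. By Observation \ref{obs:decided}(iii), the map fixing the base and sending $f'$ to $f$ extends by the identity on $Y(t)$. This proves the claim.

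\medskip\noindent
\emph{Claim 2.} $\Delta_iW$ is a $D$-tuple.

By Hypothesis \ref{hyp}(ii) there is $f\models\stp(W^{+i}/Y_u)$ such that $Wf$ is a $D$-tuple and $a_i\models p\rest Y_uf$. It suffices to show that $W\ind_{Y_u}f$. Choose $f'$ in $M_u$ with $f'\equiv_{Y_u}f$. By Claim 1 there is $\tilde z$ with $\tilde zf'\equiv_Y zf$. Now $\tilde z\ind_Y f'$ by \eqref{eq:min}, and $Y\ind_{Y_u}f'$ by Lemma \ref{lem:adapted}. Hence $Y\tilde z\ind_{Y_u}f'$, and the claim follows.

\medskip
Keep this $f$, so that $(W,f)=\Delta_iW$. We next move $f$ into the boundary. Take $\pi$ as in Lemma \ref{lem:system}(ii) for $u$, and extend it to an elementary map on $W$ with $\pi(z)\subseteq M_u$. Then $\pi$ fixes $Y_u$, and
\[
\pi(W_t)\subseteq M_{t\setminus\{i\}}\qquad\text{for all }t\subseteq s.
\]
Let $f^1=\pi(W^{+i})$, where the image of an entry of support $t$ is given support $t\setminus\{i\}$. Let $Y^1$ be a frame extending $(Y,f^1)$. By Claim 1, $f^1\equiv_Y f$, so there is $z^1$ with $z^1f^1\equiv_Y zf$. By finite amalgamation and \eqref{eq:min}, we may choose it so that $Y^1z^1$ is a $D$-tuple and $z^1\ind_b\partial$. Put
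\[
X^1=(X^\circ,\ \pi(X^{+i}),\ z^1).
\]
Lemma \ref{lem:adapted} gives $X^{+i}\ind_{X^{-i}}Y_u$, so $X^1\equiv\Delta_iX$ by Fact \ref{fact:twins}(iii).

It remains to check that $X^1$ is adapted at each nonempty $t\subsetneq s$. If $i\in t$, then $X^1(t)=X(t)$ and $X_{<t}\subseteq X^1_{<t}\subseteq M_{<t}$, so there is nothing to prove. Fix therefore a nonempty $t\subseteq u$, and let $L=\{w\subseteq ti:t\not\subseteq w\}$. Then
\[
X^1_t=\pi(X_{ti}),\qquad X^1_{<t}=\pi(X_L).
\]
Given a tuple $d$ in $M_{<t}$, we must show that
\begin{equation}\label{eq:goal}
\pi(X_{ti})\ind_{\pi(X_L)}d.
\end{equation}
We do so by lifting $d$ along $\pi$.

\medskip\noindent
\emph{Claim 3.} There is $\tilde d$ in $M_L$ with $Y_{ti}\,\tilde d\equiv\pi(Y_{ti})\,d$.

Restrict the system to the proper subsets of $t$, with vertex set $t$. In this restriction choose a frame $B$ such that $d\subseteq B_{<t}$, and $B(w)$ contains $Y(w)$ and $\pi(Y(wi))$ for every $w\subsetneq t$. We construct an elementary map $\sigma$ on $B\cup\pi(Y_{ti})$ such that
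\[
\sigma\pi\text{ is the identity on }Y_{ti},\qquad \sigma(B(w))\subseteq M_{wi}\quad\text{for }w\subsetneq t.
\]
Then $\tilde d=\sigma(d)$ is as required. All domains and ranges below lie in the $D$-set $\partial$.

The map $\pi^{-1}$ takes $\pi(Y_{\{i\}})\subseteq B(\emptyset)$ into the $D$-model $M_{\{i\}}$. Extend this restriction to an elementary map $\sigma:B(\emptyset)\to M_{\{i\}}$. It fixes $e$. By Lemma \ref{lem:system}(iv), $a_t$ is a Morley sequence of $p$ over $M_{\{i\}}$. So we may extend $\sigma$ by the identity on $a_t$.

Now treat the nonempty $w\subseteq t$ by increasing size. Let $A$ be the current domain. It consists of $a_t$ and the tuples $B(w')$ for earlier $w'$, none of which contains $w$. We take three steps, each justified by Lemma \ref{lem:system}(iii) and Observation \ref{obs:decided}(iii).
\begin{itemize}
\item[(a)] The type $\tp(Y(w)/Y_{<w}a_w)$ is decided over $A$, and $\sigma$ fixes $Y_{<w}a_w$. Extend $\sigma$ by the identity on $Y(w)$.
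\item[(b)] Suppose $wi\neq s$. The range of $\sigma$ now lies in the union of $a_s$ and the models $M_{w'}$ with $wi\not\subseteq w'$. So $\tp(Y(wi)/Y_{<wi})$ is decided over this range. On $Y_{<wi}$ the map $\sigma^{-1}$ agrees with $\pi$. Extend $\sigma^{-1}$ by $Y(wi)\mapsto\pi(Y(wi))$. If $wi=s$, then $Y(wi)$ is empty and we skip this step.
\item[(c)] Suppose $w\neq t$. Then $\sigma$ maps $B_{<w}\cup Y(w)\cup\pi(Y(wi))$ into the $D$-model $M_{wi}$. Extend this restriction to an elementary map $B_w\to M_{wi}$. Its union with $\sigma\rest A$ is elementary, because $\tp(B(w)/B_{<w}a_w)$ is decided over $A$.
\end{itemize}
This proves the claim.

\medskip
By Lemma \ref{lem:adapted} we have $X^\circ\ind_{X_L}\tilde d$. If $ti\neq s$, then $X_{ti}\subseteq X^\circ$, and \eqref{eq:goal} follows from Claim 3. If $ti=s$, choose $\tilde z$ with $Y\tilde z\tilde d\equiv\pi(Y)\pi(z)d$. This is a $D$-tuple, since the right-hand side lies in $M_u$. By \eqref{eq:min}, $\tilde z\ind_b Y\tilde d$. As $b\subseteq X^\circ$, we obtain $X^\circ\tilde z\ind_{X_L}\tilde d$, and \eqref{eq:goal} follows again.
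\end{proof}

\begin{theorem}\label{th:density}
Every $D$-type $r$ over a finite subset of $\partial$ extends to a $D$-type, over a finite subset of $\partial$, which is decided over $\partial$.
\end{theorem}

\begin{proof}
Choose $q$ as above. Start with any stage, and apply Lemma \ref{lem:step} once for each $i\in s$. By Lemmas \ref{lem:adapted} and \ref{lem:commute} we reach a stage $(Y,z,X)$ in which $X$ is $i$-doubled for all $i\in s$. We show that $\tp(z/X^\circ)$ is decided over $\partial$.

Let $d$ be a tuple in $\partial$. Let $z_1,z_2$ realize $\tp(z/X^\circ)$, with each $z_lX^\circ d$ a $D$-tuple. By \eqref{eq:min}, $z_l\ind_b X^\circ d$. Without changing $\tp(z_l/X^\circ d)$, we may therefore assume $z_l\ind_b\partial$. Then both tuples $(X^\circ,z_l)$ are adapted and have the type of $X$. Their extensions $\widehat{(X^\circ,z_l)}$ are independent by Lemma \ref{lem:adapted}, and have no entries of support $s\cup\{0\}$. Lemma \ref{lem:box}, with $u=s$, gives $z_1\equiv_\partial z_2$.
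\end{proof}

\section{The existence of large models}

We return to an arbitrary set $V$.

\begin{lem}\label{lem:extend}
Let a system on $(V,S)$ be given. Let $s\subseteq V$ be a finite set not in $S$, all of whose proper subsets are in $S$. Then the system extends to $(V,S\cup\{s\})$.
\end{lem}

\begin{proof}
We construct increasing sequences of tuples $c_n$ and $b_n\subseteq\partial_s$, such that $\partial_s c_n$ is a $D$-set and $\tp(c_n/b_n)$ is decided over $\partial_s$. Start with empty tuples.

At step $n$, suppose we wish to realize a given $D$-type over a finite subset of $\partial_s c_n$. Extend it to a $D$-type $\tp(c/c_nb)$, where $b_n\subseteq b\subseteq\partial_s$. By Theorem \ref{th:density}, $\tp(c_nc/b)$ has an extension over some finite $b_{n+1}\supseteq b$ which is decided over $\partial_s$. Realize it by $c'_nc'$ so that $\partial_s c'_nc'$ is a $D$-set. Since $\tp(c_n/b_n)$ is decided, $c'_n\equiv_{\partial_s}c_n$. So we may assume $c'_n=c_n$, and we put $c_{n+1}=c_nc'$.

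Both $D$ and $\partial_s$ are countable. Hence we can arrange the steps so that $M_s=\partial_s\cup\bigcup_nc_n$ is a $D$-model. It satisfies clause (iii) of the definition of a system, by Observation \ref{obs:decided}(ii).

By Lemma \ref{lem:system}(iii), applied to finite restrictions, each $\tp(c_n/b_n)$ is decided over $M_S\cup a_V$. The extensions of these types given by Observation \ref{obs:decided}(i) cohere, by their uniqueness, and they extend the types $\tp(c_n/\partial_s)$. Realizing their union moves $M_s$ over $\partial_s$ so that $M_S\cup M_s\cup a_V$ is a $D$-set.
\end{proof}

\begin{theorem}\label{th:models}
Under Hypothesis \ref{hyp}, $N$ is contained in a $D$-model of each infinite cardinality.
\end{theorem}

\begin{proof}
Let $V$ be infinite. Well-order its finite subsets so that smaller sets come first. Begin with $M_\emptyset=N$, apply Lemma \ref{lem:extend} at successor steps, and take unions at limits. We obtain a system on the complex of all finite subsets of $V$. Its union is a directed union of $D$-models, hence a $D$-model. Each $M_s$ is countable and the $a_v$ are distinct, so the union has size $|V|$.
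\end{proof}

We can now state the main result, in which Hypothesis \ref{hyp} is no longer assumed.

\begin{theorem}\label{th:main}
Let $T$ be countable and superstable, and let $M\models T$ be $\aleph_0$-homogeneous with $|M|>2^{\aleph_0}$. Let $A\subseteq M$ be countable.
\begin{enumerate}
\item There is a countable $N$ with $A\subseteq N\prec M$ such that, for every infinite $\lambda$, there is an $\aleph_0$-homogeneous $N_\lambda\succ N$ of size $\lambda$ with $D(N_\lambda)=D(N)$. In particular, $N_\lambda$ omits every partial type over $\emptyset$ that $M$ omits.
\item If $D(M)$ is countable, then $M$ is $L_{\infty,\omega}$-equivalent to models of all infinite cardinalities.
\end{enumerate}
\end{theorem}

\begin{proof}
Clause (i) follows from Proposition \ref{prop:hyp} and Theorem \ref{th:models}. For (ii), choose $A$ realizing every type in $D(M)$. Two $\aleph_0$-homogeneous models with the same diagram are back-and-forth equivalent.
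\end{proof}

\section{On the atomic spectrum}

We first check the example from the introduction which shows that the bound is optimal.

\begin{ex}\label{ex:tree}
The theory of $(2^\omega,E_n)_{n<\omega}$ is superstable and eliminates quantifiers. A tuple has an isolated type exactly when any two of its distinct elements are separated by some $E_n$. Thus $2^\omega$ is atomic. In every model $\bigcap_nE_n$ has at most $2^{\aleph_0}$ classes, and in an atomic model these are singletons. So there is no larger atomic model.
\end{ex}

The following answers Question \ref{qst:main}.

\begin{co}\label{co:hanf}
A countable superstable theory with an atomic model of size greater than $2^{\aleph_0}$ has atomic models of all infinite sizes. The Hanf number for atomic models of countable superstable theories is exactly $(2^{\aleph_0})^+$.
\end{co}

\begin{proof}
An atomic model is $\aleph_0$-homogeneous and omits all nonisolated types. Apply Theorem \ref{th:main} and Example \ref{ex:tree}.
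\end{proof}

\begin{co}\label{co:spectrum}
The nonempty atomic spectra of countable superstable theories are precisely
\[
\{\aleph_0\},\qquad\{\lambda:\aleph_0\le\lambda\le2^{\aleph_0}\},\qquad\{\lambda:\aleph_0\le\lambda\}.
\]
\end{co}

\begin{proof}
By Fact \ref{fact:HS}, Corollary \ref{co:hanf} and the downward L\"owenheim--Skolem theorem, there are no others. The three examples in the introduction realize them.
\end{proof}

Homogeneity cannot be dropped from Theorem \ref{th:main}, as one sees by coding Sierpi\'nski's colouring by first differences.

\begin{ex}\label{ex:beth2}
Let $\kappa=2^{\aleph_0}$, and let $C_\alpha$ ($\alpha<\kappa$) be disjoint countable dense subsets of $2^\omega$. Let $I$ be the set of functions $\kappa\to2$. For distinct $f,g\in I$, let $\alpha(f,g)$ be the first place where they differ. Put
\[
F=\{(\{f,g\},\eta): f\neq g,\ \eta\in C_{\alpha(f,g)}\}.
\]
Let $M$ have universe $I\sqcup F$, a predicate for $I$, a relation joining $(\{f,g\},\eta)$ to $f$ and to $g$, and the relations $E_n$ on $F$ induced by the second coordinate. In each finite sublanguage, $M$ is back-and-forth equivalent to the analogous structure with $F=[I]^2\times2^\omega$. That structure is interpretable in the disjoint union of a pure set and $(2^\omega,E_n)_n$. Hence the theory of $M$ is superstable.

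Write $E=\bigcap_nE_n$. The model $M$ has size $\beth_2$ and omits two partial types. The first describes two distinct $E$-equivalent elements over the same pair. The second describes three $E$-equivalent elements over the sides of a triangle in $I$.

Consider any model of this theory omitting both types. Since $E$ has at most $\kappa$ classes, there are at most $\kappa$ elements over each pair. Choose one of them, and colour the pair by its $E$-class. This colouring has no monochromatic triangle, so $|I|\le2^\kappa$ by the Erd\H{o}s--Rado theorem. Thus the model has size at most $\beth_2$.
\end{ex}

Our argument uses superstability to find finite bases and to obtain \eqref{eq:min}. We leave open whether it is needed.

\begin{qst}
Does a countable stable theory with an atomic model of size greater than $2^{\aleph_0}$ have arbitrarily large atomic models?
\end{qst}

\end{document}
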